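\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}

\title[On stable equivalence classification]{On stable equivalence classification of selfinjective special biserial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{stable category, derived category, special biserial algebra, gentle algebra}
\subjclass[2020]{16G20, 16D50, 18G80}

\newtheorem{theo}{Theorem}
\newtheorem*{maincoro}{Corollary}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\val}{val}
\newcommand{\stmod}{\operatorname{\underline{mod}}}
\newcommand{\stHom}{\operatorname{\underline{Hom}}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbZ}{\mathbb{Z}}
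\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calX}{\mathcal{X}}

\begin{document}

\begin{abstract}
We classify the selfinjective special biserial algebras, apart from two small families with radical cube zero, up to triangle equivalence of stable categories (equivalently, stable equivalence of Morita type). Such an equivalence implies derived equivalence unless an associated surface is a torus. On the torus we find arbitrarily many tame algebras which are stably equivalent of Morita type but pairwise not derived equivalent.
\end{abstract}

\maketitle

\section*{Introduction and the main result}

We fix an algebraically closed field $k$ of any characteristic. Unless stated otherwise, algebras are finite dimensional, basic, connected and different from $k$, modules are finite dimensional right modules, and functors are $k$-linear. Paths are composed like maps.

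The stable category $\stmod A$ of a selfinjective algebra $A$ is a triangulated quotient of its bounded derived category. Rickard~\cite{Ric2} proved that derived equivalent selfinjective algebras $A$ and $A'$ are stably equivalent of Morita type. This means that there are bimodules $M$ and $M'$, projective on each side, such that $M \otimes_{A'} M'$ and $M' \otimes_A M$ are $A$ and $A'$ up to projective bimodule summands. The converse fails for some wild blocks of group algebras~\cite{Bro}. It holds for representation-finite algebras~\cite{Asa} and for weakly symmetric domestic algebras~\cite{ZZ}, and we know of no earlier tame counterexample.

The basic examples of tame algebras are the special biserial ones, and among them the gentle algebras. Bobi\'nski and Malicki~\cite{BM} classified the nondegenerate gentle two-cycle algebras up to derived equivalence, using an invariant which Avella-Alaminos and Geiss~\cite{AG} extracted from the stable category of the repetitive algebra. The degenerate case, in which the underlying surface is a torus, was settled in~\cite{Ami, Bob}. The general classification is given by surfaces with line fields~\cite{LP, APS, Opp}.

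Selfinjective special biserial algebras are orbit algebras of repetitive categories of possibly infinite gentle trees~\cite{PS}, so the classification of their stable categories is the periodic counterpart of that problem. Their stable equivalences were studied in~\cite{Pog, Ant, AZ}. The symmetric ones, which are the Brauer graph algebras, were classified up to derived equivalence by Opper and Zvonareva~\cite{OZ}, and up to stable equivalence of Morita type by Li, Chen, Liu and Xing~\cite{LCLX}. Derived equivalences in the nonsymmetric case were investigated by Xing~\cite{X1, X2}. Here we obtain the stable classification without assuming symmetry. Once more the torus behaves differently from all other surfaces.

We first describe the algebras. A \emph{datum} $D = (H, \iota, \rho, d, \lambda)$ consists of
\begin{itemize}
\item a finite nonempty set $H$ of half-edges, with a fixed point free involution $\iota$ and a permutation $\rho$ which together act transitively,
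\item a $\rho$-invariant function $d$ from $H$ to the positive integers, such that the permutation $\nu : h \mapsto \rho^{d (h)} h$ commutes with $\iota$,
\item a function $\lambda : H \to k^\times$.
\end{itemize}
The edges $[h] = \{ h, \iota h \}$ are the vertices of a quiver with arrows $a_h : [h] \to [\rho h]$. Put $p (h, l) = a_{\rho^{l - 1} h} \cdots a_h$ and $c_h = p (h, d (h))$. Let $A (D)$ be the algebra of this quiver bound by
\[
a_{\iota \rho h} a_h \qquad \text{and} \qquad \lambda_h c_h + \lambda_{\iota h} c_{\iota h} \qquad (h \in H).
\]
These are exactly the selfinjective special biserial algebras (see Section~\ref{sect_tools}). We call $D$ \emph{untwisted} if $\lambda_{\iota h} = - \lambda_h$ for all $h$. The untwisted data give the biserial fractional Brauer graph algebras of Li and Liu (see~\cite{X1}). We call $D$ \emph{exceptional} if $d$ is identically $1$, or if $d$ is identically $2$ and $\rho \iota = \iota \rho$. In these cases the radical cube is zero and the Gabriel quiver is an oriented cycle with single or double arrows.

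Next we describe the invariants. The triple $(H, \iota, \rho)$ is a ribbon graph $\Gamma$ on a closed oriented surface $\Sigma$, with $\rho$ turning counterclockwise around the vertices. All $\nu$-orbits in $H$ have the same length $N$, and $\nu$ extends to a homeomorphism of $\Sigma$ of order $N$. Let $g$ be the genus of $\bar \Sigma = \Sigma / \langle \nu \rangle$. We mark three kinds of points on $\bar \Sigma$:
\begin{itemize}
\item the \emph{vertices} $v$, with multiplicities $m_v = N d (v) / \val_\Gamma (v)$, which are integers coprime to $N$,
\item the \emph{folds}, that is, the images of the midpoints of the edges reversed by a power of $\nu$,
\item the \emph{faces}, that is, the images of the centres of the faces of $\Gamma$. They correspond to the cycles of $\rho \iota$ on $H / \langle \nu \rangle$, and the length of the cycle is called the perimeter.
\end{itemize}
Let $\bar S$ be the complement of the marked points. It inherits from $\Sigma$ a line field $\eta$ which is tangent to $\Gamma$, radial near the vertices, and transversal to the dual graph. To an oriented immersed closed curve $\gamma$ in $\bar S$ we attach
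\[
\phi (\gamma) = (w (\gamma), \chi (\gamma), \ell (\gamma)) \in \bbZ \times \bbZ / N \times k^\times.
\]
Here $w (\gamma)$ is the number of half-turns of the tangent of $\gamma$ relative to $\eta$. A lift of $\gamma$ starting at $x \in \Sigma$ ends at $\nu^{\chi (\gamma)} x$. If $\gamma$ is homotopic, away from the faces, to the edge path leaving its vertices through $h_1$, \ldots, $h_n$, then $\ell (\gamma) = \prod_i \bar \lambda_{h_i} / \bar \lambda_{\iota h_i}$, where $\bar \lambda_h = \prod_{j = 1}^N \lambda_{\nu^j h}$. We put
\[
s (\gamma) = w (\gamma) + 2 \chi (\gamma) \in \bbZ / 2 N.
\]

Let $\partial_q$ be a small counterclockwise loop around a marked point $q$. The \emph{type} of $D$ consists of $N$, $g$, the number of folds, the multiset of the multiplicities, and the multiset of the values $\phi (\partial_q)$ at the faces. A \emph{geometric basis} is a system $\gamma_1$, \ldots, $\gamma_{2 g}$ of oriented simple closed curves in $\bar S$, which are disjoint except that each $\gamma_{2 i - 1}$ crosses $\gamma_{2 i}$ once, positively.

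We can now state our results.

\begin{theo} \label{theo_stable}
For nonexceptional data $D$ and $D'$ the following conditions are equivalent.
\begin{enumerate}
\item The stable categories of $A (D)$ and $A (D')$ are triangle equivalent.
\item $A (D)$ and $A (D')$ are stably equivalent of Morita type.
\item $D$ and $D'$ have the same type, and admit geometric bases with $s (\gamma_i) = s (\gamma_i')$ and $\ell (\gamma_i) = \ell (\gamma_i')$ for all $i$.
\end{enumerate}
If $D$ and $D'$ are untwisted, then any $k$-linear equivalence of the stable categories implies these conditions.
\end{theo}

Call $D$ \emph{degenerate} if $g = 1$, there are no folds, and $m_v \not \equiv 1 \pmod N$ for all vertices $v$.

\begin{theo} \label{theo_nondeg}
If the conditions of Theorem~\ref{theo_stable} hold and $D$ is not degenerate, then $A (D)$ and $A (D')$ are derived equivalent.
\end{theo}

This applies whenever $N \leq 2$, whenever there is a uniserial projective module, and to the $N$-fold trivial extensions of gentle algebras, for which all $m_v$ equal $1$.

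The assumption cannot be dropped. For an odd $N$ and $j \in \bbZ$, let $A_{N, j}$ be the algebra of the untwisted datum with $H = \bbZ / 4 N$, $\rho h = h + 1$, $d = 8$, and
\[
\iota h =
\begin{cases}
h + 2 N + 4 j & \text{if } h \equiv 0 \pmod 4, \\
h + 2 N - 4 j & \text{if } h \equiv 2 \pmod 4, \\
h + 2 N & \text{if $h$ is odd}.
\end{cases}
\]
Here $\Gamma / \langle \nu \rangle$ is the ribbon graph of $\Lambda_0 (1, 0)$, the smallest degenerate algebra of~\cite{BM}.

\begin{theo} \label{theo_deg}
For a fixed odd $N$, all the algebras $A_{N, j}$ are stably equivalent of Morita type. If $A_{N, j}$ and $A_{N, j'}$ are derived equivalent, then $\gcd (j, N) = \gcd (j', N)$.
\end{theo}

Thus one stable class of tame selfinjective algebras can contain arbitrarily many derived classes. The first pair, $A_{3, 0}$ and $A_{3, 1}$, consists of algebras of dimension $96$ with six simple modules.

For untwisted data the classification is numerical. Put $b = 1$ if there is a fold. Otherwise let $b$ be the greatest common divisor of $2 N$, the numbers $2 m_v - 2$, and the numbers $s (\partial_q) - 2$ for the faces $q$.

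\begin{maincoro}
Take two nonexceptional untwisted data of the same type, with any geometric bases. Their algebras are stably equivalent if and only if the following invariants agree:
\begin{itemize}
\item if $g = 1$, the number $\gcd (b, s (\gamma_1), s (\gamma_2))$,
\item if $g \geq 2$ and $2 \mid b$, whether all $s (\gamma_i)$ are even,
\item if $g \geq 2$, $4 \mid b$ and all $s (\gamma_i)$ are even, the parity of
\[
\sum_{i = 1}^g \bigl( \tfrac 1 2 s (\gamma_{2 i - 1}) + 1 \bigr) \bigl( \tfrac 1 2 s (\gamma_{2 i}) + 1 \bigr).
\]
\end{itemize}
\end{maincoro}

We do not treat the exceptional data, which need not be determined by their algebras. For twisted data we leave open whether $\ell$ is preserved by equivalences which are not triangle functors.

Section~\ref{sect_tools} collects elementary facts. In Section~\ref{sect_inv}, which contains the main argument, we recover the invariants from the stable category in a sequence of steps. In Section~\ref{sect_comp} we prove that they are complete. The idea is that algebras with equal invariants become derived equivalent once a leaf is attached to their graphs, and that the leaf can be removed again in the stable category. Section~\ref{sect_deg} proves Theorem~\ref{theo_deg}. Unexplained notions can be found in~\cite{ARS, Hap}.

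\section{Basic tools and auxiliary results} \label{sect_tools}

Let $D$ be a datum and $A = A (D)$. Let $\Lambda = \Lambda (D)$ be the completed path algebra of the same quiver, bound only by the relations $a_{\iota \rho h} a_h$. It is an infinite dimensional gentle algebra. The element $z = \sum_h \lambda_h c_h$ is not a zero divisor in $\Lambda$, and $z a = \sigma (a) z$ for the automorphism $\sigma$ given by
\[
\sigma (e_x) = e_{\nu x}, \qquad \sigma (a_h) = \lambda_{\rho h} \lambda_h^{-1} a_{\nu h}.
\]
Hence $\sigma (z) = z$ and $A = \Lambda / z \Lambda$. A basis of $A$ is formed by the idempotents $e_x$, the paths $p (h, l)$ with $0 < l < d (h)$, and one $c_h$ for each edge.

Choose $\mu : H \to k^\times$ with $\lambda_h \mu_h + \lambda_{\iota h} \mu_{\iota h} = 0$. The linear form which sends $c_h$ to $\mu_h$ and kills the other basis elements is a Frobenius form, with Nakayama automorphism
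\begin{equation} \label{eq_nak}
\mathbf n (e_x) = e_{\nu x}, \qquad \mathbf n (a_h) = \mu_h \mu_{\rho h}^{-1} a_{\nu h}.
\end{equation}
So $A$ is selfinjective, and its Nakayama functor $\calN$ acts on the projective modules $P_x = e_x A$ through $\mathbf n$. The injective hull of the simple module $S_{[h]}$ has length $d (h) + d (\iota h)$. If $d (h) = d (\iota h) = 1$ for some $h$, then $d$ is identically $1$ and $\rad^2 A = 0$. Otherwise the Gabriel quiver consists of the arrows $a_h$ with $d (h) \geq 2$. In both cases $A$ is special biserial: at most two arrows start and at most two end at each vertex, and each arrow has at most one nonzero continuation on either side.

\begin{lemm}
Every selfinjective special biserial algebra $A$ is of the form $A (D)$.
\end{lemm}

\begin{proof}
If an arrow lies in the socle, then $A$ is a Nakayama algebra with $\rad^2 A = 0$ (see~\cite[X.1]{ARS}), and it is given by a datum with $d = 1$. Otherwise each arrow $a$ has a unique successor $\rho a$ with $(\rho a) a \neq 0$, and $\rho$ is a permutation. Let $c_a$ be the maximal nonzero path starting with $a$, and $d (a)$ its length. Since $c_{\rho a}$ lies in the socle, we have $c_{\rho a} a = 0$, so $d (\rho a) \geq d (a)$. Thus $d$ is $\rho$-invariant.

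The path $c_a$ leads from a vertex $x$ to its image $x'$ under the Nakayama permutation. So $a \mapsto \rho^{d (a)} a$ maps the arrows starting at $x$ bijectively to those starting at $x'$. If only one arrow $a$ starts at $x$, add an element $h_x$ with $\rho h_x = h_{x'}$ and $d (h_x) = 1$, and let it stand for $c_a$. Let $\iota$ exchange the two elements at each vertex. The corresponding two socle elements are proportional, which defines $\lambda$. We obtain a surjection $A (D) \to A$ which is injective on the socle.
\end{proof}

For $t : H \to k^\times$ let $\theta_t$ be the automorphism $a_h \mapsto t_{\rho h} t_h^{-1} a_h$ of $\Lambda$. It multiplies $c_h$ by $t_{\nu h} / t_h$.

\begin{lemm} \label{lemm_scal}
The algebra $A (D)$ depends on $\lambda$ only through $\ell$.
\end{lemm}

\begin{proof}
If $\lambda$ and $\lambda'$ give the same $\ell$, then $\bar \lambda_h' / \bar \lambda_h$ is the product of a function of the vertex of $h$ and a $\nu$-invariant function of $[h]$. Multiplying $\lambda$ by a function of the edge does not change the ideal of relations, and multiplying it by a function of the vertex amounts to rescaling arrows. Taking $N$-th roots, we may therefore assume that $\bar \lambda = \bar \lambda'$. Then $\lambda_h' / \lambda_h = t_{\nu h} / t_h$ for some $t$, and we apply $\theta_t$.
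\end{proof}

Suppose that a curve runs along edges and passes from one edge to the next by circular arcs around vertices. Then
\begin{equation} \label{eq_wind}
w = \# \{ \text{clockwise arcs} \} - \# \{ \text{counterclockwise arcs} \}.
\end{equation}
In particular, $w (\partial_q)$ is the perimeter of a face $q$, and $\ell = (-1)^{N s}$ for an untwisted datum. We write $\bbZ \times \bbZ / N \times k^\times$ additively and put $\delta_q = \phi (\partial_q) - (2, 0, 1)$. This element is $(-2, m_v^{-1}, 1)$ at a vertex and $(-1, N / 2, 1)$ at a fold. The Poincar\'e--Hopf formula gives $\sum_q \delta_q = (4 g - 4, 0, 1)$.

\begin{lemm} \label{lemm_band}
By changing one curve of a geometric basis, one can add to its value $\phi (\gamma_i)$ any of the elements $\pm \delta_q$ and, if $g \geq 2$, also $\pm (4, 0, 1)$.
\end{lemm}

\begin{proof}
Let $Y$ be a small disc around $q$, or a regular neighbourhood of a crossing pair of basis curves not containing $\gamma_i$. Replace $\gamma_i$ by its band sum with $\partial Y$ along an arc which avoids the other curves. The Poincar\'e--Hopf formula for a pair of pants shows that $\phi (\gamma_i)$ changes by $\pm (\phi (\partial Y) - (2, 0, 1))$. The sign depends on the side of $\gamma_i$ from which the arc starts. For the second choice of $Y$ we have $\phi (\partial Y) = (-2, 0, 1)$.
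\end{proof}

Finally, we fix coordinates on $\calD^b (k \bbA_n)$, $n \geq 2$ (see~\cite{Hap}, and compare~\cite{IgT}). Let $Z$ be the poset formed by two mutually incomparable copies of $\bbZ$. Let $\omega$ be an automorphism of $Z$ which exchanges the two chains and whose square adds $n + 1$. Then the following hold.
\begin{itemize}
\item[(M1)] The indecomposable objects are the pairs $\{ a, b \}$ with $a < \omega b$ and $b < \omega a$, and $\{ a, b \} [1] = \{ \omega a, \omega b \}$.
\item[(M2)] If $a$ and $a'$ lie in the same chain, then $\Hom (\{ a, b \}, \{ a', b' \})$ is $k$ when $a \leq a' < \omega b$ and $b \leq b' < \omega a$, and is zero otherwise.
\item[(M3)] For $b < b'$, the cone of a nonzero map $\{ a, b \} \to \{ a, b' \}$ is $\{ \omega b, b' \}$.
\end{itemize}
The elements of $Z$ correspond to the maximal sectional paths of the Auslander--Reiten quiver, so $(Z, \leq, \omega)$ is intrinsic to the triangulated category. Thick subcategories correspond to noncrossing partitions of $Z / \langle \omega \rangle$~\cite{InT}. In particular, a connected thick subcategory consists of the pairs contained in an $\omega$-stable subset of $Z$.

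\section{Invariance under stable equivalence} \label{sect_inv}

In this section we prove the following.

\begin{prop} \label{prop_inv}
Let $D$ and $D'$ be nonexceptional data, $A = A (D)$ and $A' = A (D')$, and let $\Phi : \stmod A' \to \stmod A$ be an equivalence. If $\Phi$ is a triangle functor, or if both data are untwisted, then condition \textup{(3)} of Theorem~\ref{theo_stable} holds.
\end{prop}

As in~\cite{Pog}, we study the images of the simple modules. We lift them to a covering, where they form an infinite analogue of a configuration in the sense of Riedtmann~\cite{Rie}.

By unfolding $H / \langle \nu \rangle$ we obtain a planar tree $\Theta$, in which the vertices over $v$ have valency $d (v)$, and a map from its half-edges to $H / \langle \nu \rangle$ commuting with $\iota$ and $\rho$. Fix a root of $\Theta$ and mark one corner at each vertex. At a vertex other than the root, we mark the corner just before or just after the edge leading to the root, according to the parity of the distance from the root. Let $\hat H$ consist of the pairs $(h, i)$, with $h$ a half-edge of $\Theta$ and $i \in \bbZ$. We let $\iota$ preserve $i$, and let $\rho$ increase $i$ by $1$ exactly at the marked corners. Then $\nu (h, i) = (h, i + 1)$.

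Consider maps from $\hat H$ to $H$, or to $\hat H$, which lie over $H / \langle \nu \rangle$ and commute with $\iota$ and $\rho$. Since $\Theta$ is a tree, such a map can be prescribed on one half-edge, and is then unique. Hence $H = \hat H / \Pi$ for a group $\Pi$ acting freely on the edges. This group is torsion free. Indeed, an element of finite order fixes a vertex or an edge of $\Theta$, and acts by a translation on the copy of $\bbZ$ lying over it.

The quiver and relations of $\hat H$ define a Galois covering $\hat A \to A$ with group $\Pi$. Put $\calC = \stmod \hat A$, and let $F : \calC \to \stmod A$ be the push-down functor. By~\cite{Gab}, $F$ preserves indecomposables and Auslander--Reiten triangles, its fibres on indecomposables are free $\Pi$-orbits, and
\begin{equation} \label{eq_cover}
\stHom (F X, F Y) = \bigoplus_{f \in \Pi} \Hom_\calC (X, f Y).
\end{equation}
String modules lie in the image of $F$. The remaining nonprojective indecomposables are band modules, and they are fixed by the Auslander--Reiten translation $\tau$~\cite{BR}.

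\begin{step} \label{step_model}
The category $\calC$ is described by \textup{(M1)--(M3)} for a poset $Z$, consisting of two chains, on which $\Pi$ acts commuting with $\omega$. Passing to the predecessor is an automorphism $\tau$ of $Z$, and it induces the Auslander--Reiten translation.
\end{step}

\begin{proof}
The edges with $i = 0$ span a locally bounded gentle category $B$ whose quiver is a tree. After rescaling arrows, $\hat A$ is its repetitive category. A chain of consecutive relations in $B$ follows the boundary of $\Theta$ without passing a marked corner. It meets no leaf, so if it were infinite it would eventually move away from the root, and our choice of marks excludes this. Thus all $B$-modules have finite projective and injective dimension.

We now argue as in~\cite{Hap}. The syzygies of the projective $B$-modules are supported on earlier copies of $B$, so these modules have no morphisms of nonzero degree between them in $\calC$. Their first syzygies are the injective modules of the preceding copy, so they generate $\calC$. By~\cite{Kel} and~\cite{AH}, those belonging to a subtree of $\Theta$ with $n$ edges generate a thick subcategory equivalent to $\calD^b (k \bbA_n)$. Since $\Theta$ has at least two edges, $\calC$ is a directed union of such subcategories with $n \geq 2$. Let $Z$ be the union of their posets. It is intrinsic, so $\Pi$ acts on it.

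Write $\tau \{ a, b \} [1] = \{ c, e \}$, with $c$ in the chain of $a$. Serre duality and (M2) give the equality of intervals $[a, \omega b) = (\omega^{-1} e, c]$. So $\omega^{-1} e$ and $\omega^{-1} c$ are the predecessors of $a$ and $b$. The predecessor map is surjective, because $\tau$ is an autoequivalence.
\end{proof}

Put $\nu = \tau \omega^2$ on $Z$. It induces the Nakayama functor on objects. Each $a \in Z$ lies in at least two objects, so
\begin{equation} \label{eq_ineq}
a < \nu a < \omega^2 a < \nu^2 a.
\end{equation}
Let $G$ be the group of automorphisms of $Z$ generated by $\Pi$ and $\nu$. Nothing so far depends on $\Phi$.

On objects, $\Phi$ commutes with $\tau$ and $\Omega$~\cite[X.1]{ARS}, hence with $\calN$. It also preserves the cone and the fibre of a nonzero map between indecomposables, since these are the minimal weak cokernel and the minimal weak kernel. Let $\calX$ be the set of indecomposable $X \in \calC$ such that $\Phi^{-1} F X$ is simple. It is $G$-stable, and by~\eqref{eq_cover} there are no nonzero maps between distinct members of $\calX$.

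\begin{step}
The $\Pi$-orbits in $\calX$ correspond bijectively to the simple $A'$-modules. Each $a \in Z$ belongs to exactly one member of $\calX$.
\end{step}

\begin{proof}
Suppose that $S$ is simple and $\Phi S$ is a band module. Then $\tau S \simeq S$, so $\rad I \simeq I / \soc I$ for the injective hull $I$ of $S$. Thus $A'$ is a local Nakayama algebra. But then $A$ is representation-finite and has no band modules. This proves the first claim.

The module $\Phi^{-1} F \{ a, \tau \omega a \}$ has a simple submodule, so some $X \in \calX$ maps nontrivially to $\{ a, \tau \omega a \}$. By (M2) this forces $a \in X$. Uniqueness holds because any two objects containing $a$ are joined by a nonzero map.
\end{proof}

We write $[a] = \{ a, \iota a \}$ for this member, and put $\rho = \omega \iota$. The permutations $\iota$ and $\rho$ of $Z$ depend on $\Phi$. They commute with $G$, and $a < \rho a \leq \nu a$ by (M1). If $l \geq 1$ and $\rho^l a \leq \nu a$, we put
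\[
Y (a, l) = \{ a, \omega^{-1} \rho^l a \}, \qquad W (a, l) = \Phi^{-1} F Y (a, l).
\]

\begin{step} \label{step_uni}
The module $W (a, l)$ is uniserial of length $l$. For $l \geq 2$, its radical is $W (a, l - 1)$ and its quotient by the socle is $W (\rho a, l - 1)$. Moreover, $\rho^{d (a)} a = \nu a$ for some $d (a) \geq 1$.
\end{step}

\begin{proof}
By (M3) there are triangles $Y (a, j) \to Y (a, l) \to Y (\rho^j a, l - j)$ for $0 < j < l$. So a member of $\calX$ with a nonzero map to, or from, $Y (a, l)$ is some $[\rho^i a]$ with $0 \leq i < l$. By (M2), $i = 0$ in the first case and $i = l - 1$ in the second. Hence $W (a, l)$ has a simple socle and a simple top, and the triangles give the first two assertions.

In particular, there is a largest $l$ with $a' = \rho^l a \leq \nu a$. Suppose that $a' < \nu a$. Let $j \geq 0$ be maximal with $c = \nu \rho^j a < \rho a'$. Since $\rho a' \leq \nu a'$, we have $j < l$, and so
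\[
a' < c < \rho a' \leq \rho c \leq \nu a' < \omega^2 a'.
\]
By (M2) there is a nonzero map $[a'] \to [c]$, a contradiction.
\end{proof}

\begin{step} \label{step_ident}
There is a bijection $\beta : Z / \Pi \to H'$ which commutes with $\iota$ and $\rho$ and carries $d$ to $d'$. If $d (a) \geq 2$, then the arrow $a_{\beta a}$ acts nontrivially on $W (a, 2)$.
\end{step}

\begin{proof}
Let $X = \{ a, b \}$ and $X' = \{ a', b' \}$ belong to $\calX$, with $a$ and $a'$ in the same chain. By (M2), $\Hom (X', X [1]) \neq 0$ if and only if $a < a' \leq \rho a$ and $b < b' \leq \rho b$. In this case $\Hom (X, X') = 0$, so up to symmetry $a' = \rho a$. For $a' = \rho a$ the inequalities reduce to $\rho^2 a \leq \omega^2 a$. By~\eqref{eq_ineq}, this fails if $d (a) = 1$, and holds strictly, so that $b' \neq \rho b$, if $d (a) \geq 2$.

Let $x$ be the edge of $D'$ corresponding to $X$. We have shown that the space of extensions of simple modules by $S_x$ has a basis $\xi_a$, indexed by the $a \in X$ with $d (a) \geq 2$, where $\xi_a$ has middle term $W (a, 2)$. A second basis is dual to the arrows $a_h$ with $h \in x$ and $d' (h) \geq 2$. The transition matrix is invertible. Hence we can choose a bijection $\beta : X \to x$ such that $\xi_a$ has a nonzero coordinate at $\beta a$ if $d (a) \geq 2$, and $d' (\beta a) = 1$ if $d (a) = 1$. We make one choice for each $\Pi$-orbit. Then $\beta$ commutes with $\iota$, and it commutes with $\nu$ on edges. Moreover, $\beta \rho a$ and $\rho \beta a$ always lie on the same edge.

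The product of the arrows indexed by $\beta \rho^i a$, $0 \leq i \leq d (a) - 2$, acts nontrivially on the nonprojective uniserial module $W (a, d (a))$. So it does not lie in $\soc A'$. It follows that $d (a) \leq d' (\beta a)$, and that $\beta \rho a = \rho \beta a$ if $d (a) \geq 3$. Further, $Y (a, d (a)) [1] = Y (\omega a, d (\iota a))$, so the injective hull of $S_x$ has length $d (a) + d (\iota a)$. This length is also $d' (\beta a) + d' (\beta \iota a)$, whence $d = d' \beta$.

Suppose that $\beta \rho a \neq \rho \beta a$. These are then the two halves of one edge, and $d'$ takes the value $d (a) \leq 2$ on both. If $d (a) = 1$, then $D'$ is exceptional. If $d (a) = 2$, then $\rho$ sends both halves to the edge $\nu x$. As $\rho^2 = \nu$ on them, the same property passes to each following edge, and again $D'$ is exceptional.
\end{proof}

For an automorphism $f$ of $Z$ commuting with $\omega$, consider the translation number
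\[
r (f) = \lim_{j \to \infty} \tfrac 1 j \max \{ i \mid \omega^i a \leq f^j a \}.
\]
The $\omega^2$-orbits are unbounded in both directions. So, as for circle homeomorphisms, the limit exists, does not depend on $a$, and is additive on commuting automorphisms. We have $r (\omega) = 1$, and $r (f) \geq 0$ if $f a \geq a$ for some $a$.

Call $a_0$, \ldots, $a_n \in Z$ a \emph{reduced sequence} if $a_{i + 1} = \rho^{l_i} \iota a_i$ with $0 < l_i < d (\iota a_i)$. Then $a_{i + 1} \geq \omega a_i$. Also $\nu \iota a_i \geq \rho a_{i + 1}$, that is, $\iota a_{i + 1} \leq \tau \omega \iota a_i$. If $n \geq 1$ and $a_n = f a_0$ for some $f \in G$, we get $n \leq r (f) \leq n + n r (\tau) \leq n$. Hence
\begin{equation} \label{eq_rot}
r (f) = n \qquad \text{and} \qquad r (\nu) = 2.
\end{equation}

\begin{step} \label{step_tree}
The ribbon graph $(Z / \langle \nu \rangle, \iota, \rho)$ is a tree.
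\end{step}

\begin{proof}
A cycle would give a reduced sequence with $a_n = \nu^c a_0$. Then $n = 2 c > 0$ by~\eqref{eq_rot}, so $a_n = \tau^c \omega^n a_0 < \omega^n a_0$, which is impossible.

Every indecomposable $Y \in \calC$ is an iterated extension of members of $\calX$. Indeed, there is a nonzero map from $Y$ to a member of $\calX$, its fibre corresponds to a maximal submodule of $\Phi^{-1} F Y$, and we use induction on the length of that module. By the proof of Step~\ref{step_ident}, members of $\calX$ from different components of the graph have neither maps nor extensions between them. As $\calC$ is connected, there is only one component.
\end{proof}

Consequently, $G$ acts freely on $Z$, and $G / \Pi$ is cyclic of order $N'$, generated by $\nu$. Let $\chi : G \to \bbZ / N'$ be the projection, with $\chi (\nu) = 1$. Let $O'$ be the orbifold obtained from $\bar \Sigma'$ by deleting the faces, with cone points of order $m_v$ at the vertices and of order $2$ at the folds. The vertices of the tree of Step~\ref{step_tree} have valencies $d$, so its thickening $\tilde O'$ is the universal cover of $O'$. The deck group is $\bar G = G / \langle \nu \rangle$.

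\begin{step} \label{step_spin}
If a nonseparating simple closed curve $\gamma$ in $\bar S'$ represents the image $\bar f \in \bar G$ of $f \in G$, then $s (\gamma) = 2 \chi (f) - r (f)$.
\end{step}

\begin{proof}
The element $\bar f$ has infinite order, and $\gamma$ lifts to a simple essential curve in the annulus $\tilde O' / \langle \bar f \rangle$. Pull back the line field and the monodromy to this annulus. Both are regular over the folds. At each point over a vertex, the line field has index $1$ and the monodromy is $1$. Moving a curve across such a point changes $(w, \chi)$ by $\pm (-2, 1)$, so it does not change $s$.

We may therefore replace $\gamma$ by the curve which follows the axis of $\bar f$ in the tree and passes each vertex counterclockwise. This curve is described by a reduced sequence with $a_n = f_0 a_0$, where $f_0 \in f \langle \nu \rangle$. Its monodromy is $\chi (f_0)$, and $w = - n$ by~\eqref{eq_wind}. By~\eqref{eq_rot}, $s (\gamma) = 2 \chi (f_0) - r (f_0) = 2 \chi (f) - r (f)$.
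\end{proof}

\begin{step} \label{step_hol}
If $\Phi$ is a triangle functor, then the character of $\bar G$ given by the function $\ell$ of $D'$ depends neither on $D'$ nor on $\Phi$.
\end{step}

\begin{proof}
Define $\bar \mu$ in the same way as $\bar \lambda$. By~\eqref{eq_nak}, $\mathbf n^N$ multiplies $a_h$ by $\bar \mu_h / \bar \mu_{\rho h}$. On the tree $\Theta$, the function $\bar \mu$ is the product of a function of the vertex and a function of the edge, and the factors are unique up to a constant. So $\mathbf n^N$ lifts to an inner automorphism of $\hat A$, which gives an isomorphism $\calN^N F \simeq F$ of exact functors. Under this isomorphism, $\calN^N$ acts on the summand of~\eqref{eq_cover} indexed by $f$ as a scalar $\kappa (f)$, for a character $\kappa$ of $\Pi$.

The preceding steps, applied to the identity of $\stmod A$, show that $N = |G / \Pi| = N'$. A triangle equivalence commutes with the Serre functors as triangle functors (see the appendix of~\cite{Boc}), hence also with the Nakayama functors. Thus $\xi_a$ is an eigenvector of $\calN^N$, with eigenvalue $t ([a]) / t ([\rho a])$ for a function $t : \calX \to k^\times$ satisfying $t (f X) = \kappa (f) t (X)$. On the other hand, the extension dual to an arrow $a_h$ of $A'$ has eigenvalue $\bar \mu_{\rho h}' / \bar \mu_h'$. By Step~\ref{step_ident} these eigenvalues agree for $h = \beta a$.

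So the function $y (a) = t ([a]) \bar \mu_{\beta a}'$ satisfies $y (\rho a) = y (a)$ if $d (a) \geq 2$. Every edge contains such an $a$, so $t$ is $\nu$-invariant, and the equality also holds if $d (a) = 1$. Finally,
\[
\bar \lambda_{\beta a}' / \bar \lambda_{\iota \beta a}' = (-1)^N y (\iota a) / y (a).
\]
Multiplying along an edge path, we obtain $\ell (\bar f) = \varepsilon^N \kappa (f)$ for $f \in \Pi$, where $\varepsilon = -1$ if $f$ exchanges the two chains and $\varepsilon = 1$ otherwise. This suffices, because $\Pi$ maps onto $\bar G$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_inv}]
Apply the above steps to $\Phi$ and to the identity of $\stmod A$. We get $N = N'$, and both orbifolds $O$ and $O'$ have fundamental group $\bar G$. In both cases $\rho \iota = \omega$, so the faces are the $\omega$-orbits in $Z / G$. If such an orbit has length $p$ and $\omega^p a = f a$, then the face has perimeter $p$, and the clockwise loop around it has class $\bar f$ and monodromy $\chi (f)$.

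We use the Dehn--Nielsen theorem for oriented punctured orbifolds with cone points: an isomorphism of fundamental groups which matches the oriented peripheral classes bijectively is induced by an orientation preserving homeomorphism~\cite[Chapter~5]{ZVC}. It gives a homeomorphism $\Psi : O \to O'$. This map sends folds to folds, since these are the cone points whose stabilizers exchange the two chains. Both quotient graphs have $|Z / G|$ half-edges, so Euler's formula shows that they have equally many vertices of multiplicity $1$. After an isotopy, $\Psi$ matches these as well.

Thus $\Psi$ maps a geometric basis to a geometric basis, and it preserves the values of $s$ on it by Step~\ref{step_spin}. It preserves $\ell$ on the basis and around the faces, by Step~\ref{step_hol} or, for untwisted data, because $\ell = (-1)^{N s}$.
\end{proof}

We record one more consequence. For $\Phi$ the identity and $h = \beta a$, put $U_h = F \{ a, \tau \omega a \}$.

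\begin{coro} \label{coro_mouth}
The modules $U_h$, $h \in H$, are pairwise nonisomorphic. They are exactly the nonprojective indecomposables in the image of $F$ at which a single arrow of the stable Auslander--Reiten quiver ends. We have $\Omega^{-1} U_h \simeq U_{\rho \iota h}$ and $\calN U_h \simeq U_{\nu h}$, and $U_h \simeq S_{[h]}$ if $d (h) = 1$.
\end{coro}

\begin{proof}
The direct predecessors of $\{ a, b \}$ are those of the pairs $\{ \tau a, b \}$ and $\{ a, \tau b \}$ which are objects. The claims now follow from (M1), \eqref{eq_ineq} and Step~\ref{step_uni}.
\end{proof}

\section{Completeness of the invariants} \label{sect_comp}

We first need a supply of derived equivalences. Geometric criteria of this kind were obtained by $A_\infty$-methods in~\cite{OZ} for Brauer graph algebras, and in~\cite{X2} for untwisted data without folds. To cover all data, we construct tilting complexes over $\Lambda$ and reduce them modulo $z$, in the spirit of~\cite{Gne}. We write $\bar X = X \otimes_\Lambda A$.

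Let $V \subset \Sigma$ be the set of vertices, $C$ the set of centres of faces, and $S = \Sigma \setminus (V \cup C)$. Joining the centres to the corners triangulates $S$. Gluing ideal triangles without shear gives a complete hyperbolic metric in which $\Gamma$ is geodesic and $\nu$ is an isometry. By a \emph{spine} we mean a $\nu$-stable set $\Gamma'$ of disjoint simple geodesics with ends in $V$, such that every component of $\Sigma \setminus (\Gamma' \cup V)$ is a disc containing exactly one point of $C$. In the universal cover, a spine lifts to a tree $\tilde \Gamma'$ on the set $\tilde V$ of cusps over $V$. It determines $H'$, $\iota'$, $\rho'$ and a line field $\eta'$. For $d' (v) = m_v \val_{\Gamma'} (v) / N$ we have $\nu' = \nu$.

The tree $\tilde \Gamma$ defines a covering $\tilde \Lambda$ of $\Lambda$. For distinct $u, v \in \tilde V$, let $x_0$, \ldots, $x_n$ be the edges of the path from $u$ to $v$ in $\tilde \Gamma$. Consecutive edges are joined by a unique nonzero path of $\tilde \Lambda$. These paths form the differential of a string complex $X_{u v}$ with terms $P_{x_i}$, defined up to shift. Finite subtrees give gentle tree algebras, for which~\cite[Sections~3 and~4]{OPS} describes the graded morphisms between such complexes $X$ and $Y$ as follows.
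\begin{itemize}
\item $\Hom^* (X, X) = k$, and $\Hom^* (X, Y) = 0$ if the two geodesics are disjoint and have no common end.
\item If they cross, there are nonzero maps $X \to Y [i]$ and $Y \to X [1 - i]$ for some $i$.
\item If $X = X_{u v}$, and $Y = X_{u v'}$ follows it counterclockwise at $u$, then $\Hom^* (Y, X) = 0$ and $\Hom^* (X, Y)$ is one-dimensional. The cone of a generator is a shift of $X_{v v'}$.
\end{itemize}
In the last case the generator has a nonzero component between the end terms at $u$. We normalize its coefficient to be $1$. This coefficient is computed by the functor which sends the edges at $u$ to $k$, the paths around $u$ to $1$, and all other edges and paths to $0$. It is therefore homotopy invariant and multiplicative.

For a geodesic $\gamma$ in $S$ with ends in $V$, let $X_\gamma$ be the push-down to $\Lambda$ of the complex of a lift. Graded morphisms $X_\gamma \to X_{\gamma'}$ form the product of the above spaces over all lifts of $\gamma'$.

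\begin{prop} \label{prop_tilt}
Let $\Gamma'$ be a spine. The complexes $X_\gamma$, $\gamma \in \Gamma'$, can be shifted so that their sum $X$ satisfies $\Hom (X, X [i]) = 0$ for all $i \neq 0$ if and only if $\eta$ and $\eta'$ are homotopic on $\bar S$. For any such choice, $\bar X$ is a tilting complex and $\End (\bar X) \simeq A (D')$, where $D'$ has graph $\Gamma'$, the same multiplicities as $D$, and the same function $\ell$.
\end{prop}

\begin{proof}
Normalized maps at one cusp compose to normalized maps. Maps at different cusps compose to zero, because $\tilde \Gamma'$ is a tree. So $\Hom^* (X, X)$ is the algebra $\Lambda'$ of $\Gamma'$, with some grading. It lies in degree $0$ if and only if, for each $v \in V$, all end terms at $v$ have the same degree.

By~\eqref{eq_wind}, the degrees of the two end terms of $X_\gamma$ differ by the winding number of $\gamma$. So suitable shifts exist if and only if $\gamma \mapsto w (\gamma)$ is a coboundary on $\Gamma'$. This cochain represents the difference of $\eta$ and $\eta'$ in $H^1 (\Sigma \setminus C, \bbZ)$, since $\eta'$ is tangent to $\Gamma'$ and both fields are radial near $V$. Removing points and passing to a finite cover are both injective on $H^1 (-, \bbZ)$, and the first claim follows.

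Assume that the shifts are chosen. Lift $\gamma \in \Gamma'$ to a geodesic from $u$ to $v$. Let $u = u_0$, \ldots, $u_{n + 1} = v$ be the corresponding path in $\tilde \Gamma$, leaving $u_i$ through $h_i$. Nonzero scalars $t_i$ with $t_i \lambda_{h_i} = t_{i - 1} \lambda_{\iota h_{i - 1}}$ define an isomorphism $\sigma X_\gamma \to X_{\nu \gamma}$. Composing these isomorphisms with $z : X \to \sigma X$ gives an element $z' \in \Lambda'$.

On $X_\gamma$, this element is a sum of maps $X_{u v} \to f_i X_{u v}$, where $f_i$ is the lift of $\nu$ which turns the edges of $\tilde \Gamma$ at $u_i$ by $d (u_i)$ steps. For $0 < i \leq n$, the edge $u v$ and its image under $f_i$ lie in different components of $\tilde \Gamma' \setminus \{ u_i \}$, so the corresponding map vanishes. The two remaining maps have coefficients $t_0 \lambda_{h_0}$ and $t_n \lambda_{\iota h_n}$, whose ratio is $\prod_i \lambda_{h_i} / \lambda_{\iota h_i}$. Hence $z' = \sum_{h \in H'} \lambda_h' c_h'$ for a function $\lambda'$ giving the same $\ell$.

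As $z'$ is not a zero divisor, the exact sequence of complexes
\[
0 \to \Hom^\bullet (\sigma X, X) \xrightarrow{\ z\ } \Hom^\bullet (X, X) \to \Hom^\bullet (\bar X, \bar X) \to 0
\]
shows that $\Hom^* (\bar X, \bar X)$ is $\Lambda' / \Lambda' z' = A (D')$, placed in degree $0$. The ends of every edge of $\tilde \Gamma$ are joined by a path in $\tilde \Gamma'$. Taking cones along this path, we see that $X$, and hence $\bar X$, generates the perfect complexes.
\end{proof}

\begin{coro} \label{coro_der}
If $D$ and $D'$ have the same type and admit geometric bases with $\phi (\gamma_i) = \phi (\gamma_i')$ for all $i$, then $A (D)$ and $A (D')$ are derived equivalent.
\end{coro}

\begin{proof}
There is an orientation preserving homeomorphism $\bar \Sigma' \to \bar \Sigma$ which matches the bases, and the marked points together with their invariants. The two functions $\phi$ differ by a homomorphism on $H_1 (\bar S)$ which vanishes on generators. So the homeomorphism preserves $\chi$, $\ell$ and the homotopy class of the line field. In particular, it lifts to a $\nu$-equivariant homeomorphism $\Sigma' \to \Sigma$. The geodesic representative of the image of $\Gamma'$ is a spine. Now apply Proposition~\ref{prop_tilt}, Lemma~\ref{lemm_scal} and~\cite{Ric1}.
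\end{proof}

Put $\delta_0 = (-2, 1, 1)$. It generates the kernel of $(w, \chi, \ell) \mapsto (s, \ell)$. So under condition~(3) of Theorem~\ref{theo_stable}, each $\phi (\gamma_i) - \phi (\gamma_i')$ is a multiple of $\delta_0$.

\begin{proof}[Proof of Theorem~\ref{theo_nondeg}]
By Corollary~\ref{coro_der}, it is enough to show that $\delta_0$ lies in the group generated by the elements of Lemma~\ref{lemm_band} when $g \geq 1$. If $m_v \equiv 1 \pmod N$, then $\delta_0 = \delta_v$. If $g \geq 2$ or there is a fold, then the group contains $(4, 0, 1)$. Adding $2 \delta_v$ shows that it contains $(0, 2, 1)$. Finally, $\delta_0 - \delta_v$ is a multiple of $(0, 2, 1)$, because $m_v$ is odd when $N$ is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo_stable}]
Clearly (2) implies (1). By Proposition~\ref{prop_inv}, it remains to deduce (2) from (3).

Choose a face $q$ of $D$ of maximal perimeter $p$, and a corner $(h, \rho h)$ over it, at a vertex $v$. For $i \in \bbZ / N$, insert a new half-edge $y_i$ between $\nu^i h$ and $\rho \nu^i h$. Attach its other half to a new vertex by putting $\rho \iota y_i = \iota y_{i + 1}$ and $d (\iota y_i) = 1$. Increase $d (v)$ by $m_v$, and extend $\lambda$ arbitrarily. We obtain a nonexceptional datum $D_+$ with algebra $A_+$. Moreover, $A = e A_+ e$, where $e$ is the sum of the idempotents of the old edges. We call the simple modules $S_{[y_i]}$ leaf modules. They form one $\calN$-orbit. Construct $D_+'$, $A_+'$ and $e'$ in the same way, using a face of $D'$ with the same value of $\phi$.

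The surface of $D_+$ is $\bar \Sigma$ with one more vertex, of multiplicity $1$, placed near $q$. Outside a disc containing these two points, $\phi$ is unchanged. So $D_+$ and $D_+'$ have the same type. The new vertex contributes $\delta_0$, so $A_+$ and $A_+'$ are derived equivalent by Lemma~\ref{lemm_band} and Corollary~\ref{coro_der}. By~\cite{Ric2} there is a stable equivalence of Morita type between them.

We apply Corollary~\ref{coro_mouth}. A leaf module is one of the modules $U_h$. Its $\Omega$-period modulo $\calN$ is $p + 2 \geq 3$, so it is not fixed by $\tau$. Hence its image is a module $U_{h'}$ on a face of perimeter $p + 2$. The only such face of $D_+'$ is the one containing the leaf. After composing with a power of $\Omega$, we may therefore assume that the equivalence maps the set of leaf modules onto the set of leaf modules.

We now restrict the equivalence to $A$ and $A'$ (compare~\cite{CPX}). Let it and its inverse be given by bimodules $M$ and $M'$ without projective summands. By~\cite[Theorem~2.1]{Lin}, tensoring with either of them sends simple modules to indecomposable modules. So it sends leaf modules to leaf modules, with no projective summands added. By~\cite{DMV}, the two tensor functors are adjoint on both sides. For leaf modules $L$ of $A_+$ and $L'$ of $A_+'$ we get
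\[
\Hom (e M, L') = (L' \otimes M') e = 0 \qquad \text{and} \qquad L \otimes M e' = 0.
\]
Thus $e M \in \operatorname{add} (e' A_+')$ and $M e' \in \operatorname{add} (A_+ e)$, and similarly for $M'$. Hence $e M e'$ and $e' M' e$ are projective on both sides, and
\[
e M e' \otimes_{A'} e' M' e \simeq e (M \otimes_{A_+'} M') e \simeq A \oplus e P e,
\]
where $P$ is a direct sum of bimodules $A_+ e_x \otimes_k e_y A_+$. Here $x$ is an old edge, because $L \otimes P = 0$. So is $y$, because the right module $e P$ is a summand of $e M \otimes M' \in \operatorname{add} (e A_+)$. Therefore $e P e$ is a projective $A$-bimodule. The other composition is treated in the same way, and (2) follows.
\end{proof}

\begin{proof}[Proof of the Corollary]
Lift the residues $s (\partial_q) - 2$ to integers, in the same way for both data. Puncture each surface twice more. Assign to the new punctures the number $2 N$, and the multiple of $2 N$ which makes the total $4 g - 4$. Each surface then carries a line field whose winding numbers are congruent to $s$ modulo $2 N$, and for which the assigned integers are the values $w (\partial_q) - 2$. Their greatest common divisor is $b$.

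By~\cite[Section~1]{LP}, the listed invariants do not depend on the basis, and they classify line fields with these boundary values up to homeomorphism. So if they agree, then condition~(3) of Theorem~\ref{theo_stable} holds. For the converse, compute them in the bases provided by~(3).
\end{proof}

\section{The degenerate case} \label{sect_deg}

To separate the derived classes in Theorem~\ref{theo_deg}, we lift tilting complexes from $A$ to $\Lambda$. For central elements the method goes back to Rickard~\cite{Ric3} (see also~\cite{Gne}).

\begin{lemm} \label{lemm_lift}
If $N$ is odd, then every basic tilting complex $T$ over $A$ is one of the complexes $\bar X$ of Proposition~\ref{prop_tilt}.
\end{lemm}

\begin{proof}
We may assume that $T$ is minimal. Since $\Hom (T, T [1]) = 0$, its orbit is open in the variety of differentials on its terms, and $T$ is invariant under every connected group of automorphisms of $A$~\cite{HS}. It is also invariant under $\mathbf n$ (see~\cite{AlN} and~\cite[Appendix]{Aih}). There are no folds, so we may choose $\mu$ such that $\lambda \mu$ is $\nu$-invariant. Then $\sigma$ and $\mathbf n$ differ by some $\theta_t$ with $t$ being $\nu$-invariant, and such automorphisms form a connected group. Hence $\sigma T \simeq T$.

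Lift the terms of $T$ to a graded projective $\Lambda$-module $P$, and the differential to a map $\partial$. Suppose that $\partial^2 = z^n \alpha$ with $n \geq 1$ and $\alpha : P \to \sigma^{-n} P$. Since $\partial$ commutes with $\partial^2$, the map $\alpha$ induces a chain map $T \to \sigma^{-n} T [2]$, which must be null-homotopic. If $\alpha'$ lifts a homotopy, then $(\partial - z^n \alpha')^2$ is divisible by $z^{n + 1}$. In the limit we obtain a complex $X$ with $\bar X \simeq T$.

For any two such lifts $X$ and $Y$ we have exact sequences
\[
0 \to \Hom^\bullet (X, \sigma^{j - 1} Y) \xrightarrow{\ z\ } \Hom^\bullet (X, \sigma^j Y) \to \Hom^\bullet (T, T) \to 0.
\]
They show that a cocycle of nonzero degree is a coboundary plus $z$ times a cocycle. Iterating and using completeness, we get $\Hom (X, \sigma^j Y [i]) = 0$ for $i \neq 0$. So all maps $\bar X \to \bar Y$ lift, and $X \simeq Y$. In particular, $\sigma X \simeq X$, and the indecomposable summands of $X$ correspond to those of $T$.

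By~\cite[Theorems~1.1--1.3]{BT}, $X$ is uniquely a direct sum of shifts of string complexes and band complexes. The string complexes are the $X_\gamma$, and $X_\gamma$ determines $\gamma$. Each band complex lies in an algebraic one-parameter family with fixed terms, in which every isomorphism class occurs only finitely often. Varying the parameter of a band summand would give infinitely many nonisomorphic lifts of $T$, because the orbit of $T$ is open. So there are no band summands. The geodesics of the summands form a $\nu$-stable set $\Gamma'$. They have no crossings or self-crossings, as $X$ has no self-maps of positive degree.

The classes of the summands of $T$ form a basis of the Grothendieck group of perfect complexes. Thus $\Gamma'$ is a basis of $H_1 (\Sigma \setminus C, V; \bbZ / 2)$. Every component of $\Sigma \setminus (\Gamma' \cup V)$ contains a point of $C$, since otherwise its boundary would give a linear relation. As $\Gamma'$ and $\Gamma$ have equally many edges, the Euler characteristics of the components add up to $|C|$. So each component is a disc with exactly one point of $C$, and $\Gamma'$ is a spine.
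\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo_deg}]
For $A_{N, j}$ we have $H / \langle \nu \rangle = \bbZ / 4$. The surface $\bar \Sigma$ is a torus with one vertex $v$ of multiplicity $2$, no folds, and one face $q$. Since $\delta_q = - \delta_v$, the type does not depend on $j$.

Let $\gamma_1$ and $\gamma_2$ be the curves which leave the vertex through the half-edges $0$ and $1$, follow the edge, and close up by a counterclockwise turn through two corners. Up to order they form a geometric basis, and both have $w = -1$. So $s$ is odd on both. The element $\delta_v = (-2, 2^{-1}, 1)$ changes $s$ by a generator of $2 \bbZ / 2 N \bbZ$, since $2^{-1} - 1$ is a unit modulo $N$. By Lemma~\ref{lemm_band}, any two of our data satisfy condition~(3) of Theorem~\ref{theo_stable}. This proves the first claim.

Now consider the function $w + 4 \chi$ modulo $N$. It vanishes on $\delta_v$ and $\delta_q$. Subtracting the winding number with respect to a constant line field on the torus, we see that on nonseparating simple curves it is given by a homomorphism $H_1 (\bar \Sigma) \to \bbZ / N$. Following the lifts of the two curves gives
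\[
8 \chi (\gamma_1) \equiv 2 N + 4 j + 2, \qquad 8 \chi (\gamma_2) \equiv 2 N + 2 \pmod{4 N}.
\]
So this homomorphism takes the values $2 j$ and $0$ on the basis, and its image has index $\gcd (j, N)$.

Suppose that $A_{N, j'}$ is derived equivalent to $A_{N, j}$. By~\cite{Ric1}, Lemma~\ref{lemm_lift} and Proposition~\ref{prop_tilt}, we have $A_{N, j'} \simeq A (D')$, where $D'$ lies on the surface of $A_{N, j}$ and has the same $w$ and $\chi$. An isomorphism of algebras preserves simple modules, so Step~\ref{step_ident} shows that $D'$ and the datum of $A_{N, j'}$ have isomorphic quadruples $(H, \iota, \rho, d)$. Hence the two indices agree, that is, $\gcd (j, N) = \gcd (j', N)$.
\end{proof}

\end{document}
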